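# The Ramsey index of an ideal via Schreier families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We measure the partition strength of an ideal on $\mathbb N$ by the least countable ordinal $\xi$ for which the Ramsey theorem for the thin Schreier family $\mathcal A_\xi$ fails relative to the ideal. We prove in ZFC that the values of this index on tall ideals are exactly $2$ and the ordinals $\omega^\alpha$, $1\le\alpha\le\omega_1$. Every countable value is taken by a coanalytic ideal. In particular, Ramsey's theorem for an ideal does not imply its analogue for the Schreier barrier, which answers a question of Cano, Di Prisco and Uzcátegui. We also construct a tall ideal that satisfies the Nash-Williams theorem for all barriers but fails Galvin's theorem.

*2020 Mathematics Subject Classification:* Primary 05D10; Secondary 03E05, 03E15.

*Keywords and phrases:* Ramsey ideal, Nash-Williams ideal, Galvin ideal, Schreier families.

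## Introduction

This paper determines how much of the Ramsey and Nash-Williams partition calculus can hold relative to an ideal (Theorems A and B). It also separates the whole of that calculus from Galvin's theorem (Theorem C).

All ideals are proper ideals on $\mathbb N$ containing the finite sets. The sets outside an ideal $\mathcal I$ are called *positive*. The ideal is *tall* if every infinite set has an infinite subset in $\mathcal I$. Given a front $\mathcal B$ (Definition 1.1), we call $\mathcal I$ *$\mathcal B$-Ramsey* if, for every $d:\mathcal B\to\{0,1\}$, each positive set has a positive subset $Y$ with $d$ constant on $\mathcal B\cap[Y]^{<\omega}$.

The ideal is *Ramsey* if it is $[\mathbb N]^2$-Ramsey, and *Nash-Williams* if it is $\mathcal B$-Ramsey for all fronts $\mathcal B$. It is *Galvin* if Galvin's theorem for arbitrary families of finite sets holds in the same relative sense (Definition 4.1).

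Mathias [M] showed that infinite-dimensional Ramsey theory holds relative to selective coideals, and Farah [Fa] identified semiselectivity as the exact hypothesis needed. Below it lie the implications
$$\text{semiselective}\ \Rightarrow\ \text{Galvin}\ \Rightarrow\ \text{Nash-Williams}\ \Rightarrow\ \text{Ramsey}.\tag{$*$}$$
For maximal ideals the four properties coincide. For arbitrary ideals the Ramsey property for pairs still implies the Ramsey property in every finite dimension (see [S-T]).

Hrušák, Meza-Alcántara, Thümmel and Uzcátegui [H-M-T-U] constructed a tall coanalytic Ramsey ideal. Cano, Di Prisco and Uzcátegui [C-D-U] obtained a tall coanalytic $\mathcal B$-Ramsey ideal for each barrier $\mathcal B$, and a tall Nash-Williams ideal that is not semiselective. They asked whether there is a tall Ramsey ideal that is not Ramsey for the Schreier barrier [C-D-U, Question 4.39]. For the related problem of separating the classes in $(*)$, see Questions 4.47 and 4.48 there, and [P, Section 6].

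Our approach comes from Farmaki [F]. She grades the Nash-Williams theorem by a system $(\mathcal A_\xi)_{\xi<\omega_1}$ of thin families, one for every countable ordinal. The rank of these families is unchanged by restriction to an infinite set, and she uses it to decide which alternative of a dichotomy holds. Accordingly, we define the **Ramsey index** $\rho(\mathcal I)$ as the least $\xi$ such that $\mathcal I$ is not $\mathcal A_\xi$-Ramsey. If there is no such $\xi$, we set $\rho(\mathcal I)=\omega_1$.

**Theorem A (Restrictions on the index).** *For every ideal $\mathcal I$, either $\rho(\mathcal I)=2$ or $\rho(\mathcal I)=\omega^\alpha$ for some $1\le\alpha\le\omega_1$. The ideal is $\mathcal B$-Ramsey for every front $\mathcal B$ of rank less than $\rho(\mathcal I)$, and it is $\mathcal A_\xi$-Ramsey for no $\xi\ge\rho(\mathcal I)$.*

For example, the Ramsey property at rank $\omega$ implies it at every rank below $\omega^2$. The next theorem shows that there are no further implications.

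**Theorem B (All countable values occur).** *For every $1\le\alpha<\omega_1$ there is a tall coanalytic ideal $\mathcal I$ with $\rho(\mathcal I)=\omega^\alpha$.*

The case $\alpha=1$ answers the question quoted above. The constructions cited earlier give lower bounds for the index. The new task is to solve all partition problems of rank below $\omega^\alpha$, repeatedly, while one fixed problem of rank $\omega^\alpha$ stays unsolved. We start with a generic colouring of $\mathcal A_{\omega^\alpha}$ and show that genericity can be passed on to its iterated limits, one ordinal level at a time.

**Theorem C (Beyond all countable ranks).** *There is a tall ideal that is Nash-Williams, and so has index $\omega_1$, but is not Galvin.*

A short adaptation of known constructions separates the first two properties in $(*)$ (Proposition 4.7). Thus all the implications in $(*)$ are strict for tall ideals. We do not address the existence of tall Borel Ramsey ideals.

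Some ingredients are borrowed. Passing to limits of a colouring along a cohesive set is familiar from the computability theory of Ramsey's theorem (see [C-J-S]). Our genericity condition is modelled on the extension property of the random hypergraph. An analogous hierarchy for sequential compactness was studied in [K-S] and [C+], with separations under additional set-theoretic hypotheses.

**Notation.** We put $\mathbb N=\{1,2,\dots\}$ and $X/n=\{x\in X:x>n\}$. We write $Y\subseteq^*X$ when $Y\setminus X$ is finite. For finite sets, $s<t$ means that every element of $s$ is below every element of $t$, and $s<n$ means $s<\{n\}$.

A set $Y$ *decides* $U\subseteq\mathbb N$ if $Y\subseteq^*U$ or $Y\subseteq^*\mathbb N\setminus U$. For $h:\mathbb N\to\mathbb N$, the set $Y$ is *$h$-sparse* if $y>h(x)$ whenever $x<y$ lie in $Y$. A *pattern* on a set $S$ is a function from a finite subset of $S$ to $\{0,1\}$.

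## 1. The thin Schreier system and the values of a colouring

In this section we recall the Schreier system and the classical partition theorem for fronts. We then define the iterated limits of a colouring, which are used in all the proofs.

**Definition 1.1.** Let $M\subseteq\mathbb N$ be infinite. A family $\mathcal B\subseteq[M]^{<\omega}$ is a *front* on $M$ if every infinite subset of $M$ has exactly one initial segment in $\mathcal B$. Unless otherwise stated, $M=\mathbb N$.

The initial segments of members of $\mathcal B$ are its *nodes*. They form a well-founded tree. If $s\notin\mathcal B$ is a node, then every $s\cup\{n\}$ with $s<n\in M$ is a node, called a *child* of $s$.

Members of $\mathcal B$ have rank $0$. The rank of any other node is the least ordinal greater than the ranks of its children. The *rank* of $\mathcal B$ is the rank of $\emptyset$. A set $Y$ is *homogeneous* for a colouring of $\mathcal B$ if the colouring is constant on $\mathcal B\cap[Y]^{<\omega}$.

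**Definition 1.2.** For $\xi=\zeta+1$ put $\xi_n=\zeta$ for all $n$. For each countable limit ordinal $\xi$ fix a strictly increasing sequence $(\xi_n)$ with supremum $\xi$, taking $\omega_n=n$. Set
$$\mathcal A_0=\{\emptyset\},\qquad \mathcal A_\xi=\{\{n\}\cup s:\ n\in\mathbb N,\ s\in\mathcal A_{\xi_n},\ \{n\}<s\}.$$

This is the recursion satisfied by Farmaki's system [F, Proposition 1.7]. It says that $\mathcal A_\xi$ is $\xi$-uniform in the sense of Pudlák and Rödl [P-R]. We have $\mathcal A_k=[\mathbb N]^k$ for finite $k$, and $\mathcal A_\omega=\{s:|s|=\min s+1\}$ is the Schreier barrier.

By induction, $\mathcal A_\xi$ is a front of rank $\xi$. If a node $s$ of $\mathcal A_\xi$ has rank $\tau>0$, then its child $s\cup\{n\}$ has rank $\tau_n$.

**Theorem 1.3** (Nash-Williams [N-W]; for $\mathcal A_\xi$ see [F, Theorem 1.5]). *If a front on $M$ is finitely coloured, then every infinite subset of $M$ has an infinite homogeneous subset.*

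The following is a form of the rank comparison in [F, Section 3].

**Lemma 1.4.** *Let $\mathcal B$ be a front on $M$ of rank less than $\xi$, and let $L\subseteq M$ be infinite. Then some $t\in\mathcal A_\xi\cap[L]^{<\omega}$ has an initial segment in $\mathcal B$.*

**Proof.** Otherwise every node $s\subseteq L$ of $\mathcal A_\xi$ is a node of $\mathcal B$. We have $\sup_{n\in L/m}(\tau_n+1)=\tau$ for all $\tau>0$ and all $m$. By induction, the rank of such an $s$ in $\mathcal B$ is therefore at least its rank in $\mathcal A_\xi$. For $s=\emptyset$ this is a contradiction. ∎

**Definition 1.5.** Let $d:\mathcal B\to\{0,1\}$ colour a front, and let $X$ be infinite. By recursion on rank, a node $s$ has **value $v$ on $X$** if

- either $s\in\mathcal B$ and $d(s)=v$;
- or $s\notin\mathcal B$ and $s\cup\{x\}$ has value $v$ on $X$ for all but finitely many $x\in X$.

A node has at most one value on $X$, and it may have none.

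**Lemma 1.6.** *Let $d$ and $X$ be as above.*

(i) *If $s$ has value $v$ on $X$, then it has value $v$ on every infinite $Y\subseteq^*X$.*

(ii) *If $s$ has value $v$ on $X$, then $s$ can be extended by elements of $X$ to some $t\in\mathcal B$ with $d(t)=v$.*

(iii) *If, for some $m$, all extensions of $s$ to members of $\mathcal B$ by elements of $X/m$ have colour $v$, then $s$ has value $v$ on $X$.*

(iv) *If $\emptyset$ has a value on $X$, then there are $m$ and $h$ such that every $h$-sparse subset of $X/m$ is homogeneous.*

**Proof.** Parts (i)–(iii) follow by induction on the rank of $s$.

For (iv), assume $\mathcal B\ne\{\emptyset\}$ and let $v$ be the value of $\emptyset$. For each node $s\notin\mathcal B$ of value $v$, choose $m(s)$ so that $s\cup\{x\}$ is a child of value $v$ for every $x\in X/m(s)$. Put $m=m(\emptyset)$. Let $h(n)$ bound the finitely many numbers $m(s)$ with $\max s=n$.

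If $t\in\mathcal B$ lies in an $h$-sparse subset of $X/m$, then each initial segment of $t$, in turn, has value $v$. Hence $d(t)=v$. ∎

## 2. The Ramsey index

Here we prove Theorem A. We replace the Ramsey property by a simultaneous version for countably many colourings, because that version behaves well under addition of ranks.

**Definition 2.1.** For $1\le\tau<\omega_1$, an ideal has **property $V(\tau)$** if the following holds. Given countably many two-coloured fronts, every positive set has a positive subset on which all their nodes of rank less than $\tau$ have values.

The first lemma is standard (compare [H-M-T-U]).

**Lemma 2.2.** *Let $\mathcal I$ be Ramsey, let $U_1,U_2,\ldots\subseteq\mathbb N$, and let $h:\mathbb N\to\mathbb N$. Every positive set has a positive $h$-sparse subset that decides every $U_k$. In particular, $\mathcal I$ has $V(2)$.*

**Proof.** Colour $x<y$ according to whether $y>h(x)$. An infinite homogeneous set is $h$-sparse.

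Next put $a_x=(1_{U_k}(x))_k$, and colour $x<y$ according to whether $a_x\le a_y$ lexicographically. Along an infinite homogeneous set the sequence $(a_x)$ is monotone. Each coordinate is then eventually constant.

For $V(2)$, use the sets $\{x:d(s\cup\{x\})=0\}$ attached to the nodes $s$ of rank $1$. ∎

**Lemma 2.3.** *Properties $V(\tau)$ and $V(1+\sigma)$ together imply $V(\tau+\sigma)$.*

**Proof.** Given the fronts and a positive set, pass to a positive subset $X$ on which all nodes of rank less than $\tau$ have values.

For each given front $\mathcal B$, let $\mathcal B'$ consist of the nodes of rank less than $\tau$ that have no proper initial segment of rank less than $\tau$. This is a front, and we colour it by the values on $X$. By induction on $\gamma$, a node of $\mathcal B$ of rank $\tau+\gamma$ is a node of $\mathcal B'$ of rank at most $1+\gamma$.

Apply $V(1+\sigma)$ to the fronts $\mathcal B'$, obtaining a positive $Y\subseteq X$. By Lemma 1.6(i) and induction, a value on $Y$ computed in $\mathcal B'$ is also a value computed in $\mathcal B$. So all nodes of $\mathcal B$ of rank less than $\tau+\sigma$ have values on $Y$. ∎

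**Proposition 2.4.** *Let $\lambda=\omega^\alpha$, where $1\le\alpha<\omega_1$. Every $\mathcal A_\lambda$-Ramsey ideal has $V(\lambda)$.*

**Proof.** Let $s$ be a node of one of the given fronts $\mathcal B$, of rank strictly between $0$ and $\lambda$. The family $\{u:s<u,\ s\cup u\in\mathcal B\}$ is a coloured front on a tail of $\mathbb N$.

List the fronts obtained in this way as $(\mathcal B_k,d_k)$, where $\mathcal B_k$ is a front on $\mathbb N/m_k$ of rank $\beta_k<\lambda$. The family
$$\mathcal C_k=\{u\cup v:\ u,v\in\mathcal B_k,\ u<v\}$$
is a front of rank at most $\beta_k+\beta_k<\lambda$. Put
$$K_n=\{k\le n:\ m_k\le n,\ \beta_k+\beta_k<\lambda_n\}.$$
Each $k$ belongs to $K_n$ for all large $n$.

Let $t\in\mathcal A_\lambda$ and $n=\min t$. Call $t$ *good* if, for every $k\in K_n$, the set $t\setminus\{n\}$ has an initial segment $u\cup v$ with $u<v$ in $\mathcal B_k$ and $d_k(u)=d_k(v)$.

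Every infinite set $Y$ contains a good $t$. To see this, let $n=\min Y$. By Theorem 1.3 there is an infinite $L\subseteq Y/n$ such that, for each $k\in K_n$:

- $L$ is homogeneous for $d_k$;
- either all or none of the members of $\mathcal A_{\lambda_n}\cap[L]^{<\omega}$ have an initial segment in $\mathcal C_k$.

Lemma 1.4 excludes "none". So $\{n\}\cup w$ is good for every $w\in\mathcal A_{\lambda_n}\cap[L]^{<\omega}$.

By hypothesis, every positive set therefore has a positive subset $Y$ in which all members of $\mathcal A_\lambda$ are good. Fix $k$ and choose $n\in Y$ with $k\in K_n$. Let $u<v$ be members of $\mathcal B_k$ contained in $Y/n$. Take an infinite subset of $Y$ beginning with $\{n\}\cup u\cup v$. Its initial segment in $\mathcal A_\lambda$ is good, so uniqueness of initial segments in $\mathcal B_k$ gives $d_k(u)=d_k(v)$.

Any two members of $\mathcal B_k$ in $Y/n$ precede a common third one. Thus $Y/n$ is homogeneous for $d_k$, and Lemma 1.6(iii) completes the proof. ∎

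**Theorem 2.5 (= Theorem A).** *Let $\rho=\rho(\mathcal I)$. Then:*

(i) *$\rho=2$ or $\rho=\omega^\alpha$ for some $1\le\alpha\le\omega_1$;*

(ii) *$\mathcal I$ is $\mathcal B$-Ramsey for every front $\mathcal B$ of rank less than $\rho$;*

(iii) *$\mathcal I$ is not $\mathcal A_\xi$-Ramsey if $\rho\le\xi<\omega_1$.*

**Proof.** Every ideal is Ramsey for the fronts of rank $0$ and $1$. So $\rho\ge2$, and for (i) and (ii) we may assume $\rho>2$.

By Lemmas 2.2 and 2.3, $V(n)$ holds for all finite $n\ge1$. Suppose $\omega\le\xi<\rho$, and choose $\alpha$ with $\omega^\alpha\le\xi<\omega^{\alpha+1}$. Then $\mathcal I$ is $\mathcal A_{\omega^\alpha}$-Ramsey. Proposition 2.4 and Lemma 2.3 give $V(\omega^\alpha\cdot n)$ for all $n\ge1$. Hence $V(\xi+\xi+1)$ holds for every $\xi<\rho$.

By Lemmas 1.6(iv) and 2.2, $\mathcal I$ is then Ramsey for every front of rank at most $\xi+\xi$. This proves (ii). It also shows that $\xi<\rho$ implies $\xi+\xi<\rho$, which gives (i).

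For (iii), suppose that $\mathcal I$ is $\mathcal A_\xi$-Ramsey for some $\xi>\rho$, and let $d:\mathcal A_\rho\to\{0,1\}$. Give $t\in\mathcal A_\xi$ the colour of its initial segment in $\mathcal A_\rho$, or a third colour if it has none.

Applying the hypothesis twice, we find a positive homogeneous set $Y$ inside any positive set. By Lemma 1.4 its colour is not the third. Every member of $\mathcal A_\rho$ in $Y$ is therefore an initial segment of a member of $\mathcal A_\xi$ in $Y$. So $Y$ is homogeneous for $d$, contrary to the definition of $\rho$. ∎

**Remark 2.6.** (i) When it is countable, $\rho(\mathcal I)$ is the least rank of a front for which $\mathcal I$ is not Ramsey. The index is therefore independent of the choices in Definition 1.2.

(ii) The ideal is Nash-Williams exactly when $\rho(\mathcal I)=\omega_1$. Lemma 1.4 and the proof of (iii) apply to uniform barriers as well. So using barriers in place of fronts, as in [C-D-U], defines the same class.

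(iii) The tall Borel ideal of sets of density zero has index $2$. To see this, colour a pair according to whether it lies in a single interval $[2^k,2^{k+1})$.

## 3. Tall ideals of prescribed index

We now prove Theorem B. Fix $\lambda=\omega^\alpha$ with $1\le\alpha<\omega_1$. For $1\le\tau<\lambda$, let $T_\tau$ be the set of all nodes of $\mathcal A_\lambda$ of rank $\tau$.

List the patterns on $T_1$ as $(g_n)_{n\in\mathbb N}$, each occurring infinitely often. Define $c:\mathcal A_\lambda\to\{0,1\}$ by
$$c(s\cup\{n\})=g_n(s)\qquad(s\in\operatorname{dom}g_n,\ s<n),$$
and put $c=0$ on all other members. Values of nodes of $\mathcal A_\lambda$ always refer to $c$.

**Definition 3.1.** For an infinite set $X$ and a pattern $p$ on $T_\tau$, put
$$X(p)=\{x\in X:\ s<x\text{ and }s\cup\{x\}\text{ has value }p(s)\text{ on }X,\text{ for all }s\in\operatorname{dom}p\}.$$
The set $X$ is **$\tau$-rich** if $X(p)$ is infinite for every pattern $p$ on $T_\tau$.

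The nodes in $\operatorname{dom}p$ need not be subsets of $X$. Deleting finitely many elements preserves $\tau$-richness. By the definition of $c$, the set $\mathbb N$ is $1$-rich.

**Lemma 3.2.** *No $\tau$-rich set is homogeneous for $c$.*

**Proof.** Let $X$ be $\tau$-rich. Start from $\emptyset$. While the current node has rank greater than $\tau$, append an element of $X$ so large that the new rank is at least $\tau$. The ranks decrease, so we reach some $s\subseteq X$ in $T_\tau$.

For each $v\in\{0,1\}$, richness gives $x\in X$ such that $s\cup\{x\}$ has value $v$. By Lemma 1.6(ii), both colours occur in $X$. ∎

The next lemma is the central step. It gives up genericity at level $\tau$ in order to decide countably many sets, and recovers it at level $\tau+1$.

**Lemma 3.3.** *Let $X$ be $\tau$-rich and let $p_0$ be a pattern on $T_\tau$. Let $U_1,U_2,\ldots\subseteq\mathbb N$ and $h:\mathbb N\to\mathbb N$. Then there is a $(\tau+1)$-rich, $h$-sparse set $Y\subseteq X$ that decides every $U_k$, and on which each $s\in\operatorname{dom}p_0$ has value $p_0(s)$.*

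**Proof.** Call $Z$ *$p$-dense* if $Z\subseteq X(p)$ and $Z\cap X(q)$ is infinite for every pattern $q\supseteq p$ on $T_\tau$. We use two facts.

(a) If $Z$ is $p$-dense and $q\supseteq p$, then $Z\cap X(q)$ is $q$-dense.

(b) If $Z$ is $p$-dense and $U\subseteq\mathbb N$, then for some $q\supseteq p$ one of $Z\cap U$ and $Z\setminus U$ contains a $q$-dense set.

Fact (a) is immediate. For (b), suppose $Z\cap U$ is not $p$-dense. Then $Z\cap U\cap X(q)$ is finite for some $q\supseteq p$, and $(Z\setminus U)\cap X(q)$ is $q$-dense.

List the patterns on $T_{\tau+1}$ as $(e_k)_{k\ge1}$, each occurring infinitely often. We construct increasing patterns $p_k$ on $T_\tau$, decreasing $p_k$-dense sets $Z_k$, and integers $y_k$. We start with $Z_0=X(p_0)$.

At stage $k$, choose $y_k\in Z_{k-1}$ greater than all $y_j$ and $h(y_j)$ with $j<k$. We also require that $y_k$ exceed every integer occurring in a node of $\operatorname{dom}p_{k-1}\cup\operatorname{dom}e_k$.

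The sets $s\cup\{y_k\}$, for $s\in\operatorname{dom}e_k$, are distinct members of $T_\tau$ outside $\operatorname{dom}p_{k-1}$. So we may extend $p_{k-1}$ by
$$s\cup\{y_k\}\mapsto e_k(s).$$
By (a) and (b), there are a further extension $p_k$ and a $p_k$-dense set $Z_k\subseteq Z_{k-1}$ that is contained in $U_k$ or disjoint from it.

Let $Y=\{y_k:k\ge1\}$. It is $h$-sparse. Since $Y\subseteq^*Z_k$, it decides $U_k$.

Let $u\in\operatorname{dom}p_k$. Since $Y\subseteq^*X(p_k)$, for almost all $y\in Y$ the node $u\cup\{y\}$ has value $p_k(u)$ on $X$, and hence on $Y$. So $u$ has value $p_k(u)$ on $Y$.

For $k=0$ this is the required statement about $p_0$. Applied to $u=s\cup\{y_k\}$, it shows that $y_k\in Y(e_k)$. Thus $Y$ is $(\tau+1)$-rich. ∎

**Proposition 3.4.** *Let $X$ be $\theta$-rich, where $1\le\theta<\lambda$. Let $d$ be a two-colouring of a front $\mathcal B$ of rank $\beta<\lambda$. Then $X$ has a $(\theta+\beta+2)$-rich subset that is homogeneous for $d$.*

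**Proof.** Note that $\theta+\beta+2<\lambda$. For $\theta\le\sigma<\lambda$, call a set *$\sigma$-adequate* if it is $\sigma$-rich and every node of $\mathcal B$ whose rank $\gamma$ satisfies $\theta+\gamma<\sigma$ has a value on it. Thus $X$ is $\theta$-adequate.

*Claim 1. Let $Z$ be $\sigma$-adequate and let $p$ be a pattern on $T_\sigma$. Then $Z$ has a $(\sigma+1)$-adequate subset on which each $s\in\operatorname{dom}p$ has value $p(s)$.*

Let $u\notin\mathcal B$ be a node of $\mathcal B$ whose rank $\gamma$ satisfies $\theta+\gamma=\sigma$. All its children have values on $Z$. Put
$$U_u=\{x:\ u<x,\ u\cup\{x\}\text{ has value }0\text{ on }Z\}.$$
Then $u$ has a value on every infinite subset of $Z$ that decides $U_u$. Apply Lemma 3.3 to $Z$, to $p$, and to these countably many sets. This proves Claim 1.

*Claim 2. If $\theta\le\tau\le\sigma<\lambda$, every $\tau$-adequate set $Z$ has a $\sigma$-adequate subset.*

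We use induction on $\sigma$. The case $\sigma=\tau$ is trivial, and the successor case follows from Claim 1.

Let $\sigma>\tau$ be a limit ordinal. List the patterns on $T_\sigma$ as $(e_k)_{k\ge1}$, each occurring infinitely often. We construct ordinals $\tau(k)<\sigma$, decreasing $\tau(k)$-adequate sets $Z_k$, and increasing integers $y_k$. We start with $\tau(0)=\tau$ and $Z_0=Z$.

At stage $k$, choose $y_k\in Z_{k-1}$ above the earlier $y_j$ and above the nodes of $\operatorname{dom}e_k$, with $\sigma_{y_k}\ge\tau(k-1)$. By the induction hypothesis, $Z_{k-1}$ has a $\sigma_{y_k}$-adequate subset.

The nodes $s\cup\{y_k\}$, for $s\in\operatorname{dom}e_k$, all belong to $T_{\sigma_{y_k}}$. Put $\tau(k)=\sigma_{y_k}+1$. Claim 1 gives a $\tau(k)$-adequate set $Z_k\subseteq Z_{k-1}$ on which each of these nodes $s\cup\{y_k\}$ has value $e_k(s)$.

The set $Y=\{y_k:k\ge1\}$ is contained in $Z$ and almost contained in every $Z_k$. By Lemma 1.6(i), $y_k\in Y(e_k)$ for all $k$, so $Y$ is $\sigma$-rich. Since $\sup_k\tau(k)=\sigma$, the same lemma shows that $Y$ is $\sigma$-adequate. This proves Claim 2.

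Now take a $(\theta+\beta+1)$-adequate set $Z\subseteq X$. The root of $\mathcal B$ has a value on $Z$. Choose $m$ and $h$ by Lemma 1.6(iv). Lemma 3.3 gives a $(\theta+\beta+2)$-rich, $h$-sparse subset of $Z/m$, and this subset is homogeneous for $d$. ∎

**Theorem 3.5 (= Theorem B).** *The family*
$$\mathcal I_\lambda=\{A\subseteq\mathbb N:\ A\text{ has no }\tau\text{-rich subset for any }1\le\tau<\lambda\}$$
*is a tall coanalytic ideal, and $\rho(\mathcal I_\lambda)=\lambda$.*

**Proof.** The family is closed under subsets, contains the finite sets, and does not contain $\mathbb N$. Proposition 3.4, applied to the front of singletons, shows that it is closed under finite unions. So it is an ideal. By the same proposition it is Ramsey for every front of rank less than $\lambda$.

By Lemma 3.2, every set homogeneous for $c$ belongs to $\mathcal I_\lambda$. Hence $\mathcal I_\lambda$ is not $\mathcal A_\lambda$-Ramsey, and by Theorem 1.3 it is tall.

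Induction on rank shows that, for each node $s$ and each $v$, the infinite sets on which $s$ has value $v$ form a Borel subset of $2^{\mathbb N}$. So being $\tau$-rich for some $\tau<\lambda$ is a Borel property. Having a subset with this property is analytic. ∎

**Corollary 3.6.** *There is a tall coanalytic ideal that is $[\mathbb N]^k$-Ramsey for every finite $k$ and is not Ramsey for the Schreier barrier. In particular, a tall Ramsey ideal need not be Nash-Williams.*

**Proof.** Take $\mathcal I_\omega$. ∎

## 4. A Nash-Williams ideal that is not Galvin

For Theorem C, a single obstruction must survive colourings of every countable rank. We obtain it by replacing the well-founded tree of Section 3 with an ill-founded one.

**Definition 4.1.** Let $\mathcal F\subseteq[\mathbb N]^{<\omega}$. An infinite set $Y$ **settles** $\mathcal F$ if

- either $\mathcal F\cap[Y]^{<\omega}=\emptyset$;
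- or every infinite subset of $Y$ has an initial segment in $\mathcal F$.

Galvin's theorem (see [G-P]) states that every infinite set has an infinite subset that settles $\mathcal F$. An ideal is **Galvin** if, for every $\mathcal F$, every positive set has a positive subset that settles $\mathcal F$.

List the patterns on $[\mathbb N]^{<\omega}$ as $(e_n)_{n\in\mathbb N}$, each occurring infinitely often, and put
$$\mathcal F_0=\{s\cup\{n\}:\ s\in\operatorname{dom}e_n,\ s<n,\ e_n(s)=1\}.$$

For an infinite set $X$, let $D(X)$ be the smallest family of finite sets with these two properties:

- it contains every set that has an initial segment in $\mathcal F_0$;
- it contains $s$ whenever it contains $s\cup\{x\}$ for all but finitely many $x\in X$.

Minimality gives two facts. First, $D(X)\subseteq D(Y)$ for every infinite $Y\subseteq^*X$. Second, every $s\in D(X)$ can be extended by elements of $X$ to a set with an initial segment in $\mathcal F_0$.

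**Definition 4.2.** Let $X$ be infinite. Let $S$ be a family of finite sets that contains $\emptyset$ and has no member with an initial segment in $\mathcal F_0$. For a pattern $p$ on $S$, let $X_S(p)$ consist of those $x\in X$ such that, for each $s\in\operatorname{dom}p$, we have $s<x$ and
$$s\cup\{x\}\in S\ \text{ if }p(s)=0,\qquad s\cup\{x\}\in D(X)\ \text{ if }p(s)=1.$$
The pair $(X,S)$ is **rich** if every $X_S(p)$ is infinite.

Consider a property of infinite sets that passes from $X$ to every infinite $Y\subseteq^*X$. We call it **attainable** if, for every rich pair $(X,S)$ and every finite $E\subseteq S$, there is a rich pair $(Y,S')$ such that $Y\subseteq X$, $E\subseteq S'$, and $Y$ has the property.

Deleting finitely many elements of $X$ preserves richness. If $S$ consists of all finite sets with no initial segment in $\mathcal F_0$, then $(\mathbb N,S)$ is rich, by the definition of $\mathcal F_0$.

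**Lemma 4.3.** *If $(X,S)$ is rich, then $X$ does not settle $\mathcal F_0$.*

**Proof.** Every $s\in S$ has a one-point extension in $S$ by an element of $X$. Starting from $\emptyset$, we obtain an infinite subset of $X$ with no initial segment in $\mathcal F_0$.

On the other hand, $\{x\}\in D(X)$ for some $x\in X$. So $X$ contains a member of $\mathcal F_0$. ∎

**Lemma 4.4.** *For each $U\subseteq\mathbb N$, the property of deciding $U$ is attainable.*

**Proof.** Let $(X,S)$ and $E$ be given. Let $p$ be the pattern equal to $0$ on $E\cup\{\emptyset\}$. Apply the argument for (b) in Lemma 3.3 to $X_S(p)$. It gives a pattern $q_0\supseteq p$ on $S$ and a set $Z\subseteq X$, contained in $U$ or disjoint from it, such that $Z\cap X_S(q)$ is infinite for all patterns $q\supseteq q_0$ on $S$.

At stage $k\ge1$, choose $y_k\in Z\cap X_S(q_{k-1})$ above the earlier $y_j$.

Suppose first that $\operatorname{dom}e_k\subseteq q_{k-1}^{-1}(0)$. Then the sets $s\cup\{y_k\}$, for $s\in\operatorname{dom}e_k$, belong to $S$. They lie outside $\operatorname{dom}q_{k-1}$, because $y_k$ is above every member of that domain. Extend $q_{k-1}$ to $q_k$ by
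$$q_k(s\cup\{y_k\})=e_k(s).$$
In the other case put $q_k=q_{k-1}$.

Let $Y=\{y_k:k\ge1\}$ and $S'=\bigcup_kq_k^{-1}(0)$. Then $Y$ decides $U$, and $E\cup\{\emptyset\}\subseteq S'\subseteq S$.

If $q_k(u)=1$, then $u\cup\{y_l\}\in D(X)\subseteq D(Y)$ for all $l>k$. Hence $u\in D(Y)$.

Let $e$ be a pattern on $S'$. For infinitely many $k$ we have $e_k=e$ and $\operatorname{dom}e\subseteq q_{k-1}^{-1}(0)$. For each such $k$, we get $y_k\in Y_{S'}(e)$. So $(Y,S')$ is rich. ∎

**Lemma 4.5.** *The conjunction of countably many attainable properties is attainable. Given $h$, the set $Y$ witnessing this can also be taken $h$-sparse.*

**Proof.** Let the properties be $P_1,P_2,\dots$, and let $(X,S)$ and $E$ be given. We construct rich pairs $(X^k,S^k)$ and increasing finite sets $E_k\subseteq S^k$. We start with $(X^0,S^0)=(X,S)$ and $E_0=E\cup\{\emptyset\}$.

At stage $k$, put $q=e_k$ if $\operatorname{dom}e_k\subseteq E_{k-1}$, and $q=\emptyset$ otherwise. Choose $y_k\in X^{k-1}_{S^{k-1}}(q)$ above all $y_j$ and $h(y_j)$ with $j<k$. Set
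$$E_k=E_{k-1}\cup\{s\cup\{y_k\}:\ q(s)=0\}\subseteq S^{k-1}.$$
By attainability, choose a rich pair $(X^k,S^k)$ such that $X^k\subseteq X^{k-1}$, $E_k\subseteq S^k$, and $X^k$ has $P_k$.

Put $Y=\{y_k:k\ge1\}$ and $S'=\bigcup_kE_k$. Then $Y$ is $h$-sparse and almost contained in every $X^k$. So it has every $P_k$, and $D(X^k)\subseteq D(Y)$ for all $k$.

Each pattern $e$ on $S'$ is used as $q$ at infinitely many stages $k$, and at these stages $y_k\in Y_{S'}(e)$. So $(Y,S')$ is rich. ∎

**Theorem 4.6 (= Theorem C).** *The family*
$$\mathcal J=\{A\subseteq\mathbb N:\ \text{there is no rich pair }(X,S)\text{ with }X\subseteq A\}$$
*is a tall Nash-Williams ideal that is not Galvin.*

**Proof.** Let $d$ be a two-colouring of a front $\mathcal B$. We show by induction on rank that, for each node $u$, the property "$u$ has a value on $Y$" is attainable.

This is trivial for $u\in\mathcal B$. Otherwise, start with a rich pair and a finite set $E$. By the induction hypothesis and Lemma 4.5, pass to a rich pair that retains $E$ and on whose first coordinate all children of $u$ have values. By Lemma 4.4, pass to a further such pair whose first coordinate decides the set of $x$ for which $u\cup\{x\}$ has value $0$. Then $u$ has a value.

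Apply this to $u=\emptyset$, and then use Lemma 1.6(iv) and the last assertion of Lemma 4.5. It follows that for every rich pair $(X,S)$ there is a rich pair $(Y,S')$ with $Y\subseteq X$ homogeneous for $d$.

As in Theorem 3.5, the front of singletons shows that $\mathcal J$ is an ideal. Arbitrary fronts show that it is Nash-Williams.

Settling $\mathcal F_0$ passes to infinite subsets. So, by Lemma 4.3, every set that settles $\mathcal F_0$ belongs to $\mathcal J$. Hence $\mathcal J$ is not Galvin, and by Galvin's theorem it is tall. ∎

The remaining separation needs no preservation argument. We use the familiar tree of almost disjoint sets that underlies the non-semiselective examples in [Fa] and [C-D-U].

Recall that a semiselective ideal has the following property. For every sequence $(\mathcal D_n)$ of dense open subsets of the positive sets, ordered by inclusion, there is a positive $Y$ with $Y/n\in\mathcal D_n$ for all $n\in Y$.

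**Proposition 4.7.** *There is a tall Galvin ideal that is not semiselective.*

**Proof.** List all subsets of $[\mathbb N]^{<\omega}$ as $(\mathcal G_\gamma)_{\gamma<\mathfrak c}$. We define infinite sets $X_\sigma$ for $\sigma\in\mathfrak c^{<\omega}$, starting with $X_\emptyset=\mathbb N$. Given $X_\sigma$, choose pairwise almost disjoint infinite subsets $X_{\sigma^\frown\gamma}$, for $\gamma<\mathfrak c$. By Galvin's theorem, shrink each $X_{\sigma^\frown\gamma}$ so that it settles $\mathcal G_\gamma$.

Declare $Y$ positive if $X_\sigma\subseteq^*Y$ for some $\sigma$. Then $Y\cap X_{\sigma^\frown\gamma}$ is positive and settles $\mathcal G_\gamma$. Families of singletons show that the nonpositive sets form an ideal, and this ideal is Galvin.

If $|\sigma|>|\tau|$, then $X_\tau\not\subseteq^*X_\sigma$. So a set that is almost contained in sets $X_\sigma$ with $|\sigma|$ arbitrarily large is not positive. Every positive set contains an infinite set of this kind, namely a pseudointersection along a branch. Hence the ideal is tall.

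Finally, let $\mathcal D_n$ consist of the positive sets almost contained in some $X_\sigma$ with $|\sigma|=n$. Each $\mathcal D_n$ is dense open. By the preceding paragraph, no positive $Y$ satisfies $Y/n\in\mathcal D_n$ for all $n\in Y$. ∎

**Corollary 4.8.** *None of the implications in $(*)$ can be reversed, even for tall ideals.*

**Proof.** Combine Corollary 3.6, Theorem 4.6 and Proposition 4.7. ∎
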